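\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\tL}{\mathtt L}
\newcommand{\tR}{\mathtt R}
\newcommand{\rC}{\mathrm C}
\newcommand{\bS}{\mathbb S}
\newcommand{\inv}{^{-1}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title[Localizing category $\cO$ at cells]
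{Localizing category $\cO$ at Kazhdan--Lusztig cells:
projective dimensions and Calabi--Yau objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-global formula, indexed by Kazhdan--Lusztig cells, for the
projective dimension of translated objects in category $\cO$. It settles the two
conjectures of Ko, Mazorchuk and Mr{\dj}en on the projective dimension of twisted
and shuffled tilting modules: they are equivalent, and they hold exactly when the
Dynkin diagram has no path with four vertices. The same method proves Mazorchuk's
conjectural description of Calabi--Yau objects up to shifts and direct summands,
and classifies these objects in type $A$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, background and summary of the results}

\subsection{Setup}

Fix a complex semi-simple Lie algebra $\mathfrak g$ and a triangular decomposition
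of it. Let $W$ be the Weyl group, $S$ the set of simple reflections and $w_0$ the
longest element. Let $\cO_0$ be the principal block of category $\cO$, and put
$\cD=\cD^b(\cO_0)$.

Our notation follows \cite{KMM2}. Thus $L_w$, $P_w$, $\Delta_w$, $\nabla_w$ and $T_w$
are the simple, projective, Verma, dual Verma and tilting modules, while $\theta_w$,
$\top_w$ and $\rC_w$ are the projective, twisting and shuffling functors. The identity
$e$ is the smallest element in the Kazhdan--Lusztig orders $\leq_\tL$ and $\leq_\tR$.
We write $\ba$ for Lusztig's $\ba$-function and set
\[
\ba'(w)=\ba(w_0w),\qquad \Theta=\mathcal L\top_{w_0},\qquad \bS=\Theta^2 .
\]
By \cite{MS}, the functor $\bS$ is the Serre functor of $\cD$.

\subsection{Three conjectures}

Mazorchuk \cite{Ma1,Ma2} showed that the tilting module $\Theta P_x$ and the injective
module $\Theta^2P_x$ have projective dimensions $\ba'(x)$ and $2\ba'(x)$. Ko, Mazorchuk
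and Mr{\dj}en \cite{KMM2} used this to prove that $\cO_0$ is Auslander regular. They
then asked for the projective dimensions of four families of modules, a question which
goes back to \cite[\S3.4]{Ma1}. These are the twisted projective modules
$\theta_x\Delta_y$, the twisted tilting modules $\theta_x\nabla_y$, and the shuffled
modules $\rC_yP_x$ and $\rC_yT_x$. In \cite[\S10.2 and \S10.4]{KMM2} they conjectured
that, for all $x,y\in W$,
\begin{align}
\pd\theta_x\nabla_{w_0y}&=\ba'(x)+\pd\theta_x\Delta_y,\label{conj1}\\
\pd\rC_yT_{w_0x}&=\ba'(x)+\pd\rC_yP_x.\label{conj2}
\end{align}
They proved both inequalities ``$\leq$''. They also proved equality whenever the last
term of the minimal projective resolution of $\theta_x\Delta_y$, respectively
$\rC_yP_x$, has a summand from the cell of $x$, and they expected that it always does.
Two earlier results point the same way. For translated simple modules, the whole last
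term lies in that cell \cite[Theorem~A]{KMM1}. For $x$ the longest element of a
parabolic subgroup, \eqref{conj1} is a result of Coulembier and Mazorchuk \cite{CM}.

The third conjecture concerns {\em Calabi--Yau objects}, that is, objects $M$ with
$\bS M\cong M[m]$. The integer $m$ is called the dimension. Mazorchuk \cite{Ma3} proved
that $\theta_wL_d$ is Calabi--Yau of dimension $2\ba'(d)$ when $d$ is a Duflo involution
and $w\sim_\tR d$. He conjectured that every Calabi--Yau object of that dimension is
filtered by such modules \cite[Conjecture~C]{Ma3}.

\subsection{The local-global formula}

For $N\in\cD$ and $u\in W$, define the {\em local projective dimension of $N$ at $u$} by
\[
\delta_u(N)=\sup\{k\,:\,\Hom_\cD(\theta_uN,L_v[k])\neq0
\text{ for some }v\sim_\tL u\},
\]
with $\sup\varnothing=-\infty$.

\begin{thmx}\label{A}
For all $N\in\cD$, $x,y\in W$ and $n\geq0$, we have
\begin{gather*}
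\pd\Theta^n\theta_xN=\max_{u\geq_\tR x}\big(\delta_u(N)+n\,\ba'(u)\big),\\
\pd\Theta^n\rC_yP_x=\pd\Theta^n\theta_{x\inv}\Delta_{y\inv}.
\end{gather*}
\end{thmx}

Taking $n=0,1$ shows that the single function $\delta_u(\Delta_y)$ gives the projective
dimensions in all four families. In particular, the problem for shuffled modules is
equivalent to the problem for twisted modules.

\subsection{Twisted and shuffled modules}

By Theorem~\ref{A}, the conjectures say that the maximum for $N=\Delta_y$ and $n=0$ is
attained at $u=x$. This is almost never true for all $x$ and $y$.

\begin{thmx}\label{B}
The following are equivalent.
\begin{enumerate}[$($a$)$]
\item Formula \eqref{conj1} holds for all $x,y\in W$.
\item Formula \eqref{conj2} holds for all $x,y\in W$.
\item The Dynkin diagram of $\mathfrak g$ has no path with four vertices. In other
words, every simple factor has rank at most three or type $D_4$.
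\end{enumerate}
\end{thmx}

The error can be of the same order as the conjectured term $\ba'(x)$. Let $\df(x,y)$
be the right-hand side of \eqref{conj1} minus the left-hand side.

\begin{thmx}\label{C}
We always have $0\leq\df(x,y)\leq\frac12\ba'(x)$. For
$\mathfrak g=\mathfrak{sl}_{8k}$, there are $x,y$ with $\df(x,y)\geq\frac34k^2$ and
$\ba'(x)<20k^2$.
\end{thmx}

\subsection{Calabi--Yau objects}

For an integer $b$, let $\cT_b$ be the thick subcategory of $\cD$ generated by the modules
$\theta_wL_d$, where $d$ is a Duflo involution with $\ba'(d)=b$ and $w\sim_\tR d$.

\begin{thmx}\label{D}
For a non-zero $M\in\cD$, the following are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{Da} $M\in\cT_b$.
\item\label{Db} Each composition factor $L_v$ of the homology of $M$ has
$\ba'(v)\geq b$, and each $P_v$ in the minimal projective resolution of $M$ has
$\ba'(v)\leq b$.
\item\label{Dc} The objects $\bS^nM[-2bn]$, for $n\geq0$, have homology in one bounded
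interval of positions.
\end{enumerate}
If $\bS^kM\cong M[m]$ with $k\geq1$, then $b=m/2k$ is an integer and $M\in\cT_b$.
In type $A$, conditions \ref{Da}--\ref{Dc} are equivalent to $\bS M\cong M[2b]$.
\end{thmx}

So the third conjecture holds in every type if filtrations are taken in $\cD$, up to
shifts and direct summands. It fails for filtrations by submodules, already for
$\mathfrak{sl}_3$, see Subsection~\ref{sl3}.

\subsection{Methods and limitations}

The main input is the vanishing theorem for the homology of $\Theta L_v$ from
\cite[\S7.3]{KMM2}. Together with \cite{Ma2}, it is a form of the principle that
$\Theta$ acts on each cell by a shift; compare \cite{BFO,Lo,EH}. Lemma~\ref{shift}
turns this into an exact formula. The examples are computed with Rouquier complexes.
Theorem~\ref{D} also uses the ghost lemma \cite{Ch} and, for its last sentence, the
eigenmaps of Elias and Hogancamp \cite{EH}.

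We do not obtain a closed expression for $\delta_u(\Delta_y)$ in terms of
Kazhdan--Lusztig polynomials, so that part of the problem in \cite{KMM2} remains open.
We also do not decide whether direct summands can be avoided in the definition of $\cT_b$.

\section{Preliminaries}

\subsection{Cells}

We use the following standard facts, see \cite{Lu2}. Both $\ba$ and $\ba'$ are constant
on two-sided cells and invariant under inversion. If $x\leq_\tL y$, then
$\ba(x)\leq\ba(y)$ and $\ba'(x)\geq\ba'(y)$, and either equality forces $x\sim_\tL y$.
The same holds for the right order. We have $\ba(x)\leq\ell(x)$.

For $I\subset S$, let $W_I$ be the parabolic subgroup and $w_I$ its longest element.
The $\ba$-function of $W_I$ is the restriction of $\ba$, and $\ba(w_I)=\ell(w_I)$.
Let $D(x)$ be the left descent set of $x$. If $I\subset D(x)$, then $x\geq_\tR w_I$.

Every summand $\theta_z$ of $\theta_v\theta_u$ satisfies $z\geq_\tR u$ and
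$z\geq_\tL v$, and every $z\geq_\tR u$ occurs for some $v$. Since $P_w=\theta_wP_e$,
and $\theta_w$ is biadjoint to $\theta_{w\inv}$, this has two consequences:
\begin{enumerate}[(C1)]
\item the minimal projective resolution of $\theta_uN$ involves only $P_v$ with
$v\geq_\tL u$;
\item if $L_w$ is a composition factor of $\theta_uL_v$, then $w\leq_\tR v$ and
$u\inv\leq_\tL v$.
\end{enumerate}

\subsection{The functor $\Theta$}

Complexes are indexed homologically, so $L[k]$ sits in position $k$. Every $M\in\cD$
is represented by a bounded minimal complex of projectives, which we call its minimal
projective resolution. Put
\[
p_v(M)=\sup\{k\,:\,\Hom_\cD(M,L_v[k])\neq0\},\qquad \pd M=\max_vp_v(M).
\]
Thus $p_v(M)$ is the last position in which $P_v$ occurs in this resolution.

The functor $\Theta$ is a self-equivalence of $\cD$ commuting with projective functors
\cite{AS}. By \cite[\S10]{KMM2}, we have
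$\Theta\theta_x\Delta_y\cong\theta_x\nabla_{w_0y}$ and
$\Theta\rC_yP_x\cong\rC_yT_{w_0x}$. We need three further properties:
\begin{enumerate}[(T1)]
\item $\Theta P_v\cong\theta_v\Delta_{w_0}$ has projective dimension $\ba'(v)$,
see \cite{Ma2};
\item $H_k(\Theta L_v)=0$ for $k<\ba'(v)$, see \cite[\S7.3]{KMM2};
\item each composition factor $L_w$ of $H_*(\Theta L_v)$ has $\ba'(w)\geq\ba'(v)$.
\end{enumerate}
The last one follows from (C1), because
\[
\Hom_\cD(P_w[k],\Theta L_v)\cong\Hom_\cD(\theta_w\Theta\inv P_e[k],L_v).
\]

\subsection{Rouquier complexes}\label{rouq}

Let $R$ be the polynomial ring of the reflection representation, and let $B_w$ be the
indecomposable Soergel bimodules over $R$. We omit tensor signs and grading shifts.
The notation $[X\to Y]$ means a complex with $X$ in position $1$ and $Y$ in position $0$.
Put $F_s=[R\to B_s]$, and let $F_y$ be the product of the $F_s$ along a reduced
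expression of $y$. These complexes are invertible in the homotopy category \cite{Ro}.

By \cite{So1,So2}, the functor $\mathbb C\otimes_R{}_-$ takes bounded complexes of
Soergel bimodules to objects of $\cD$. It sends $B_w$ to $P_w$ and minimal complexes to
minimal complexes. Right multiplication by $B_x$ becomes $\theta_x$, and right
multiplication by $F_y$ becomes $\mathcal L\rC_y$. Hence
\begin{equation}\label{dict}
F_yB_x\mapsto\theta_x\Delta_y,\qquad B_xF_y\mapsto\rC_yP_x .
\end{equation}
We say that $B_v$ {\em occurs} in $X$ if it is a summand of a term of the minimal
complex of $X$. Let $\last X$ be the last position in which some $B_v$ occurs. If
$x,y\in W_I$, then the terms of the minimal complex of $F_yB_x$ can be computed in
$W_I$. In particular, (T1) gives $\last F_{w_I}B_x=\ba(w_Ix)$.

The $B_v$ with $\ba(v)>b$ span a tensor ideal. Working {\em modulo $\ba>b$} means
passing to the quotient by this ideal, which deletes these summands from a minimal
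complex.

\begin{lemma}\label{rules}
Let $X$ be a bounded complex of Soergel bimodules and $s\in S$.
\begin{enumerate}[$($i$)$]
\item\label{r1} If $sv>v$, then $B_v$ occurs in position $k+1$ of $F_sX$ if and only if
it occurs in position $k$ of $X$.
\item\label{r2} If $sv<v$, then $F_sB_v\cong B_v$.
\item\label{r3} We have $\last X\leq\last F_sX\leq\last X+1$, also modulo $\ba>b$.
\item\label{r4} Let $W_I$ be dihedral of order $2m\geq6$, and let
$z\in W_I\setminus\{e,w_I\}$. Then $F_{w_I}B_z\cong[B_{z^*}\to B_{w_I}]$, where $z^*$ is
the element of length $m-\ell(z)$ different from $w_Iz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim \ref{r1} follows from the triangle $X\to B_sX\to F_sX\to X[1]$, since every $B_z$
occurring in $B_sX$ has $sz<z$. Claim \ref{r2} follows from $F_sB_s\cong B_s$ and
$B_sB_v\cong B_v\oplus B_v$. Claim \ref{r3} holds because $F_s$ lives in positions
$0,1$ and its inverse in positions $-1,0$.

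For \ref{r4}, we may assume $W=W_I$. The tilting module $\theta_z\Delta_{w_0}$ has
projective dimension one and character $[P_{w_0}]-[P_{z^*}]$. It is self-dual with a
Verma flag, so its projective cover is a sum of copies of $P_{w_0}$. The injective
module $P_{w_0}$ cannot occur in position $1$. The claim follows.
\end{proof}

When simple reflections are numbered, we write $213$ for $s_2s_1s_3$, and so on. We
often use that $B_wB_s\cong B_{ws}$ and $B_sB_w\cong B_{sw}$ when $s$ does not appear
in a reduced expression of $w$.

\section{The local-global formula}

\subsection{The effect of $\Theta$ on projective resolutions}

\begin{lemma}\label{shift}
For $M\in\cD$, $b\in\mathbb Z$ and $n\geq0$, we have
\[
\max_{\ba'(v)\geq b}p_v(\Theta^nM)=\max_{\ba'(v)\geq b}\big(p_v(M)+n\,\ba'(v)\big).
\]
\end{lemma}

\begin{proof}
Let $n=1$. The object $\Theta M$ is an iterated extension of objects $\Theta P_v[k]$
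with $k\leq p_v(M)$. By (T1) and (C1), the resolution of $\Theta P_v$ has length
$\ba'(v)$ and involves only $P_w$ with $\ba'(w)\leq\ba'(v)$. This proves ``$\leq$''.

Conversely, if $\Hom_\cD(M,L_v[k])\neq0$, then
$\Hom_\cD(\Theta M,\Theta L_v[k])\neq0$. By (T2) and (T3), the object $\Theta L_v[k]$ is
an iterated extension of objects $L_w[j]$ with $\ba'(w)\geq\ba'(v)$ and
$j\geq k+\ba'(v)$. One of them receives a non-zero map from $\Theta M$. This proves
``$\geq$''.

Put $q_b(M)=\max_{\ba'(v)\geq b}p_v(M)$. The case $n=1$ says that
$q_b(\Theta M)=\max_{c\geq b}(q_c(M)+c)$. Iterating gives
$q_b(\Theta^nM)=\max_{c\geq b}(q_c(M)+nc)$, which is the claim.
\end{proof}

Take $M=\theta_uN$ and $b=\ba'(u)$. By (C1), only $v\sim_\tL u$ contribute, and we get
\begin{equation}\label{local}
\delta_u(\Theta^nN)=\delta_u(N)+n\,\ba'(u).
\end{equation}
So the identity \eqref{conj1} is always true for the local dimensions.

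\subsection{Projective dimension is attained locally}

\begin{proposition}\label{attained}
For $N\in\cD$ and $x\in W$, we have
$\pd\theta_xN=\max_{u\geq_\tR x}\delta_u(N)$. Both $\pd\theta_xN$ and $\delta_x(N)$
depend only on the right cell of $x$.
\end{proposition}

\begin{proof}
If $u\geq_\tR x$, then $\theta_uN$ is a summand of $\theta\theta_xN$ for some projective
functor $\theta$. Hence $\delta_u(N)\leq\pd\theta_uN\leq\pd\theta_xN$. Beyond position
$\delta_x(N)$, the resolution of $\theta_xN$ involves only $P_v$ with $\ba(v)>\ba(x)$,
and $\theta$ preserves this property. So $\delta_u(N)\leq\delta_x(N)$ when
$u\sim_\tR x$. This proves the second claim and the inequality ``$\geq$''.

Assume $\theta_xN\neq0$ and put $p=\pd\theta_xN$. Among all $u\geq_\tR x$ with
$\pd\theta_uN=p$, choose one with $\ba(u)$ maximal. Choose $v$ with
$\Hom_\cD(\theta_uN,L_v[p])\neq0$. Then $v\geq_\tL u$.

The functor $\Hom_\cD(\theta_uN,{}_-[p])$ is right exact on $\cO_0$, so
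\[
0\neq\Hom_\cD(\theta_uN,P_v[p])\cong\Hom_\cD(\theta_{v\inv}\theta_uN,P_e[p]).
\]
Therefore some summand $\theta_z$ of $\theta_{v\inv}\theta_u$ has
$\pd\theta_zN\geq p$. Here $z\geq_\tR u$ and $z\geq_\tL v\inv$. The choice of $u$ gives
$\ba(v)\leq\ba(z)\leq\ba(u)$. Hence $v\sim_\tL u$ and $\delta_u(N)=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For the first formula, apply Proposition~\ref{attained} to $\Theta^nN$ and use
\eqref{local}.

Exchanging the two sides of a bimodule reverses tensor products. It sends $B_w$ to
$B_{w\inv}$ and $F_y$ to $F_{y\inv}$. By \eqref{dict}, this gives
\[
\dim\Ext^k(\rC_yP_x,L_v)=\dim\Ext^k(\theta_{x\inv}\Delta_{y\inv},L_{v\inv}).
\]
The second formula now follows from Lemma~\ref{shift} with $b=0$.
\end{proof}

\subsection{Application to translated Verma modules}

Put
\[
\bp(x,y)=\pd\theta_x\Delta_y,\qquad \bd(x,y)=\delta_x(\Delta_y).
\]
Then $\bp(x,y)=\last F_yB_x$, and $\bd(x,y)$ is the same number computed modulo
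$\ba>\ba(x)$. By Lemma~\ref{rules}, both depend on $y$ only through the coset
$yW_{D(x)}$, and both weakly increase when $y$ is replaced by $sy>y$. Comparing with
$y=e$ and $y=w_0$, we obtain
\begin{equation}\label{range}
0\leq\bd(x,y)\leq\bp(x,y)\leq\ba'(x).
\end{equation}

\begin{corollary}\label{crit}
We have $0\leq\df(x,y)\leq\frac12\ba'(x)$, and $\df(x,y)=0$ if and only if
$\bd(x,y)=\bp(x,y)$. Formula \eqref{conj2} holds for $(x,y)$ if and only if
\eqref{conj1} holds for $(x\inv,y\inv)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{A}, the number $q=\pd\theta_x\nabla_{w_0y}$ is the maximum of
$\bd(u,y)+\ba'(u)$ over $u\geq_\tR x$. Each of these terms is at most
$\bp(x,y)+\ba'(x)$. Equality means that $u\sim_\tR x$ and $\bd(u,y)=\bp(x,y)$. This
proves the lower bound and the criterion.

The term $u=x$ gives $q\geq\ba'(x)$. A term with $\bd(u,y)=\bp(x,y)$ gives
$q\geq2\bp(x,y)$, by \eqref{range}. Averaging these yields the upper bound. The last
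claim is the second formula of Theorem~\ref{A}.
\end{proof}

Thus the sufficient condition of \cite{KMM2} is also necessary, and the first two
assertions of Theorem~\ref{B} are equivalent.

\section{Failure of the conjectures}

\subsection{Diagrams containing a path with four vertices}

Let $m_{ij}$ be the order of $s_is_j$. A path with four vertices has type $A_4$, $B_4$,
$C_4$ or $F_4$, so we can number its vertices consecutively with $m_{12}=3$.

\begin{proposition}\label{counter}
For such a path, let $x=s_2s_1s_3$ and $y=w_{\{3,4\}}s_2s_1$. Then $\bd(x,y)\leq2$ and
$\bp(x,y)\geq m_{34}\geq3$. In particular, \eqref{conj1} fails.
\end{proposition}

\begin{proof}
We have $B_x=B_{21}B_3$. By Lemma~\ref{rules}\ref{r2} and \ref{r4},
\[
F_{21}B_{21}\cong F_{212}B_{21}\cong[B_1\to B_{121}],
\]
and hence
\begin{equation}\label{key}
F_{21}B_{213}\cong[B_{13}\to B_{1213}].
\end{equation}
Neither $s_3$ nor $s_4$ is a left descent of $1213$. By Lemma~\ref{rules}\ref{r1}, the
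bimodule $B_{1213}$ occurs in position $m_{34}$ of $F_yB_x$.

Since $B_1B_x\cong B_{1213}\oplus B_{13}$, we have $x\sim_\tL13$ and $\ba(x)=2$. On the
other hand, $\ba(1213)\geq\ba(121)=3$. So, modulo $\ba>2$, we have
$F_yB_x\cong F_{w_{\{3,4\}}}B_3B_1[1]$. By Lemma~\ref{rules}\ref{r4}, this complex has
no terms beyond position $2$.
\end{proof}

\subsection{$\mathfrak{sl}_5$-example}

If $w\in S_n$ has Robinson--Schensted shape $\lambda$, then
$\ba'(w)=\sum_i\binom{\lambda_i}2$. The shape of $w_J$ is conjugate to the partition
formed by the block sizes of $W_J$.

In $S_5$, the proposition gives $x=213$ and $y=34321$. We have $\ba'(x)=4$ and
$\ba'(1213)=3$. Formula \eqref{key} shows that $\bp(x,y)=3$. By Lemma~\ref{shift}, the
term $B_{1213}$ gives $\pd\theta_x\nabla_{w_0y}\geq3+3$. Since \eqref{conj1} fails,
\[
\pd\theta_x\Delta_y=3,\qquad\pd\theta_x\nabla_{w_0y}=6,
\]
whereas the conjectured value of the latter is $7$.

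\subsection{The size of the error}

\begin{proof}[Proof of Theorem~\ref{C}]
The bounds are in Corollary~\ref{crit}. For the example, let $W=S_{8k}$ and divide
$[1,4k]$ into the blocks $[4i-3,4i]$, where $1\leq i\leq k$. Put
\[
x=\prod_is_{4i-2}s_{4i-3}s_{4i-1},\qquad y_0=\prod_is_{4i-2}s_{4i-3}.
\]
Let $z\in S_{4k}$ send the first two elements of all blocks increasingly onto $[1,2k]$,
and the remaining elements increasingly onto $[2k+1,4k]$. Then $\ell(z)=2k(k-1)$. Let
$W_I$ be the symmetric group of $[2k+1,8k]$, and set $y=w_Izy_0$.

The lengths add in this product. Indeed, $y_0$ inverts only pairs inside blocks, $z$
inverts only pairs from different blocks, and $(zy_0)\inv$ is increasing on
$[2k+1,8k]$. The shape of $x$ is $(6k,2k)$, so $\ba'(x)<20k^2$.

{\em A lower bound for $\bp(x,y)$.} Let $W_K$ be the product of the symmetric groups of
the triples $[4i-3,4i-1]$. We have $121\geq_\tR213$, because $B_{121}$ is a summand of
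$B_2B_3B_{121}$, which is a summand of $B_{213}B_2B_1$. Hence $w_K\geq_\tR x$. Also
$y_0\in W_K$, so $F_yB_{w_K}\cong F_{w_I}F_zB_{w_K}$.

The class of $F_zB_{w_K}$ in $\mathbb Z[W]$ is $z\sum_{w\in W_K}w$. Since
$W_I\cap zW_Kz\inv$ is trivial, this class is not killed on the left by
$\sum_{w\in W_I}(-1)^{\ell(w)}w$. The class of each $B_v$ with a left descent in $I$ is
killed by it. So some $B_v$ with no left descent in $I$ occurs in $F_zB_{w_K}$, in a
non-negative position. Lemma~\ref{rules}\ref{r1} now gives
\[
\bp(x,y)\geq\bp(w_K,y)\geq\ell(w_I)=\textstyle\binom{6k}2 .
\]

{\em The terms of $F_yB_x$.} The complex $F_{y_0}B_x$ is a product of $k$ copies of
\eqref{key}. Its indecomposable summands lie in positions at most $k$. Each has the form
$B_{w_J}B$, where $B$ is a Soergel bimodule, and $W_J$ has a factor $S_3\times S_1$ in
$j$ blocks and a factor $S_2\times S_2$ in the other $r=k-j$ blocks.

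Suppose that $B_v$ occurs in position $q$ of $F_yB_x$. Then, for one such summand, it
occurs in $F_{w_I}F_zB_{w_J}B$ in a position at least $q-k$. The shape of $w_J$ is
$(6k,2k-j,j)$, so
\[
\ba'(v)\leq\ba'(w_J)=\ba'(x)-j(2k-j).
\]
The element $z$ conjugates $r$ of the reflections $s_{4i-1}\in J$ to commuting simple
reflections in $I$. Let $t$ be their product. If $zs=s'z>z$ with $s\in J$, then
$F_{s'}F_zB_{w_J}\cong F_zB_{w_J}$. By Lemma~\ref{rules}\ref{r1} and boundedness, every
$B_w$ occurring in $F_zB_{w_J}$ then has $s'w<w$. Thus $w\geq_\tR t$, and
\[
\last F_{w_I}B_w\leq\last F_{w_I}B_t=\ba(w_It)=\textstyle\binom{6k}2-r(6k-r).
\]
Since $k+\ell(z)\leq2k^2$, we conclude that $\bp(x,y)-q\geq r(6k-r)-2k^2$.

By Lemma~\ref{shift}, the number $\df(x,y)$ is the minimum, over all such $(v,q)$, of
the sum of the non-negative numbers $\ba'(x)-\ba'(v)$ and $\bp(x,y)-q$. The first is at
least $\frac34k^2$ if $j\geq k/2$. The second is at least $\frac34k^2$ if $r\geq k/2$.
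\end{proof}

\section{The conjectures in rank at most three and in type $D_4$}

Here we finish the proof of Theorem~\ref{B} by showing that $\bd=\bp$ in these types.
Both functions are additive over direct products, so we assume that $\mathfrak g$ is
simple.

\subsection{Reduction to five elements}

If $x=w_J$, then $\theta_x\Delta_y$ and $\theta_x\nabla_{w_0y}$ have the same projective
dimensions as the corresponding modules in a singular block $\cO_\lambda$ with
stabilizer $W_J$. By \cite[Table~2]{CM},
\[
\pd\nabla(w_0y\cdot\lambda)=\pd\Delta(y\cdot\lambda)+\ba(w_0w_J).
\]
Hence $\bd(x,y)=\bp(x,y)$ whenever $x\sim_\tR w_J$ for some $J$. This covers all $x$
with $\ba(x)\leq1$.

Suppose that $\bd(x,y)<\bp(x,y)$. We may assume that $y$ is {\em minimal}, meaning
shortest in $yW_{D(x)}$. Then every suffix of $y$ is minimal as well. Let $c(x)$ be the
largest value of $\ba'$ below $\ba'(x)$. We claim that
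\begin{equation}\label{nec}
1\leq\bd(x,y)<\bp(x,y)\leq c(x),\qquad \ell(y)\geq\bd(x,y)+2 .
\end{equation}
Indeed, a minimal $y\neq e$ ends with some $s\notin D(x)$, and $B_x$ occurs in position
$1$ of $F_sB_x$. Next, $\bp(x,y)=\bd(u,y)\leq\ba'(u)$ for some $u>_\tR x$. Finally, only
$B_x$ can occur in position $\ell(y)$ of $F_yB_x$, so $\bp(x,y)<\ell(y)$.

The values of $\ba$ in the relevant types are as follows, see \cite{Lu1}. Passing from
$\ba$ to $\ba'$ reverses each list.
\[
\begin{array}{c|c|c|c}
I_2(m)&A_3&B_3,\ C_3&D_4\\\hline
0,1,m&0,1,2,3,6&0,1,2,3,4,9&0,1,2,3,6,7,12
\end{array}
\]
So \eqref{nec} is impossible in rank at most two and in type $A_3$. There remain the
cases $\ba(x)=2$ in types $B_3$ and $C_3$, and $\ba(x)\in\{2,3\}$ in type $D_4$.

In types $B_3$ and $C_3$, let $m_{12}=3$ and $m_{23}=4$. There are three right cells
with $\ba=2$, represented by $13$, $213$ and $3213$.

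In type $D_4$, let $2$ be the central vertex. The nine right cells with $\ba=2$ are
represented by the images of $13$, $213$ and $4213$ under diagram automorphisms. The
eight right cells with $\ba=3$ are represented by the images of $121$, $3121$, $134$ and
$2134$.

These lists are complete because the number of right cells in a two-sided cell is the
dimension of its special representation \cite{Lu1}. Within each two-sided cell, our
representatives have different left descent sets.

We now read $y$ from right to left. A letter $s$ is {\em excluded} at $y$ if $sy<y$ or
if $sy$ is not minimal. If $B_v$ occurs in position $k$ of $F_yB_x$, with
$\ba(v)=\ba(x)$ and $sv>v>\!e$, then Lemma~\ref{rules}\ref{r1} moves it to position
$k+1$ of $F_sF_yB_x$. We then say that $s$ {\em raises} it.

\subsection{The cases with $c(x)=2$}

By \eqref{nec}, it is enough to show that $\bd(x,y)=1$ implies $\bp(x,y)=1$. Besides
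\eqref{key}, Lemma~\ref{rules} gives
\begin{align*}
F_{323}B_{213}&\cong[B_{213}\to B_{2323}B_1]&&\text{in type }B_3,\\
F_{232}B_{3213}&\cong[B_{13}\to B_{2323}B_1]&&\text{in type }B_3,\\
F_{21}B_{2134}&\cong[B_{134}\to B_{12134}]&&\text{in type }D_4.
\end{align*}
Note that $\ba(12134)=3$, since this value lies between $3$ and $\ell(12134)=5$.

Each row below shows a minimal $y$ and an element $v$ with $\ba(v)=\ba(x)$ such that
$B_v$ occurs in position $1$ of $F_yB_x$. It also shows letters which raise $B_v$, and
the excluded letters other than the first letter of $y$. In type $D_4$, the rows are
listed up to symmetry.
\[
\begin{array}{c|c|c|c|c}
x&y&v&\text{raising}&\text{excluded}\\\hline
213\ (B_3)&1&213&3&\\
&21&13&&1\\
&321&13&2&1\\
&3&213&1&\\
&23&3213&1&\\
&323&213&1&2\\\hline
3213\ (B_3)&1&3213&2&3\\
&2&3213&1&\\
&32&213&1&\\
&232&13&&3\\
&1232&13&2&3\\\hline
2134\ (D_4)&1&2134&3,4&\\
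&21&134&&1\\
&321&12134&4&1
\end{array}
\]
The column $v$ follows from the displayed complexes and Lemma~\ref{rules}. For $y=23$
and $y=32$, use that $B_{3213}$ is a summand of $B_3B_{213}$ and that $B_{213}$ is a
summand of $B_2B_{3213}$. For the rows $321$ and $1232$ with $v=13$, work modulo $\ba>2$.

Every letter is raising, is excluded, or leads to another row, with one exception. In
the last row, the letter $2$ gives $2321=3231$, which has the suffix $31$ with
$\bd\geq2$. Hence the table contains all minimal $y$ with $\bd(x,y)=1$. Each of them is
a suffix of a listed word $321$, $323$ or $1232$, or has length one. The displayed
complexes show that $\bp\leq1$ for these words, because $F_1$ and $F_3$ fix $B_{13}$,
and $F_3$ fixes $B_{134}$.

It remains to treat $x=3121$ in type $D_4$. Put $I=\{1,2,3\}$ and write $y=y'y_I$, with
$y_I\in W_I$ and $y'$ shortest in $yW_I$. Then $y'$ is a suffix of $421324$. If $y'=e$,
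then $\bp(x,y)\leq\ba(w_Ix)=1$. Otherwise $y'$ ends with $4$, and this letter raises
every term of $F_{y_I}B_x$ from the cell of $x$. So $\bd(x,y)=1$ forces $y_I=e$. Since
$\bd(x,24)=2$, we get $y=4$, which contradicts \eqref{nec}.

\subsection{The cases with $c(x)=3$}

These are $x=213$ and $x=4213$ in type $D_4$. By \eqref{nec}, we only need to consider
minimal $y$ with $\bd(x,y)\leq2$. We work up to the symmetry $1\leftrightarrow3$.

{\em The element $x=213$.} Write $y=y'y_I$ as above. By the case $A_3$, we have
$\bd(x,y_I)=\bp(x,y_I)$, and the letter $4$ increases both by one. So we may assume that
$y'$ ends with $24$ and that $\bd(x,y_I)\leq1$. The first three rows of the table are
valid in type $A_3$ too, and they give $y_I\in\{e,1,21,321\}$.

If $y_I$ is $21$ or $321$, then $B_{13}$ occurs in position $1$ and is raised by $4$ and
then by $2$. So $\bd\geq3$. For the other two values, note that $B_{4213}$ occurs in
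position $0$ of $F_4B_x$ and is raised by each of $1,2,3$. It follows that
$\bd(x,y)\leq2$ only for $y=24$, $y=124$ and $y=241=214$, and that these have
$\bd(x,y)\geq\ell(y)-1$. This contradicts \eqref{nec}.

We record that $\bd(213,z)\leq1$, for minimal $z$, only if
$z\in\{e,1,21,321,4,24\}$.

{\em The element $x=4213$.} Each of the letters $1,2,3$ raises $B_x$. So a word avoiding
$4$ has $\bd=\ell$. Consider the rightmost $4$ in a reduced word for $y$. By minimality
it is followed by a $2$ somewhere to its right, and at most two letters lie to its
right. Hence $y$ has one of the suffixes $421$, $42$ or $412=142$.

Suppose that $y$ has the suffix $421$. All summands of
$B_1B_x\cong B_4(B_{121}\oplus B_1)B_3$ have $\ba\geq3$. Thus $F_1B_x\cong B_x[1]$
modulo $\ba>2$. As $B_{213}$ is a summand of $B_2B_x$, it occurs in position $1$ of
$F_{21}B_x$, and then in position $2$ of $F_{421}B_x$. The letters $1$ and $3$ raise it,
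and $2$ is excluded because $2421=4214$. So $y=421$, which contradicts \eqref{nec}.

Suppose that $y=z\cdot42$, with lengths adding. Then $z$ ends with neither $4$ nor $2$,
the latter by minimality. Lemma~\ref{rules} gives
\[
F_{42}B_x\cong[B_{213}\to B_{242}B_1B_3].
\]
Therefore $\bd(x,y)=1+\bd(213,z)$. By the list recorded above and \eqref{nec}, we have
$z\in\{1,21,321\}$ and $\bd(x,y)=2$. For these $z$, we have $\bp(213,z)=1$ and
\[
\last F_zB_{242}\leq1+\last F_{21}B_2=2 .
\]
Hence $\bp(x,y)\leq2$, which contradicts \eqref{nec}.

Together with Corollary~\ref{crit} and Proposition~\ref{counter}, this proves
Theorem~\ref{B}.

\section{Calabi--Yau objects}

\subsection{Growth under the Serre functor}

For a non-zero $M\in\cD$, let $\inf M$ be the smallest $k$ with $H_k(M)\neq0$, and put
\begin{align*}
\ba_+(M)&=\max\{\ba'(v)\,:\,p_v(M)>-\infty\},\\
\ba_-(M)&=\min\{\ba'(v)\,:\,[H_*(M):L_v]\neq0\}.
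\end{align*}

\begin{proposition}\label{growth}
As $n\to\infty$, we have
\[
\pd\Theta^nM=n\,\ba_+(M)+O(1),\qquad\inf\Theta^nM=n\,\ba_-(M)+O(1).
\]
In particular, $\ba_-(M)\leq\ba_+(M)$.
\end{proposition}

\begin{proof}
The first formula follows from Lemma~\ref{shift}. Properties (T2) and (T3) give
$\inf\Theta^nM\geq\inf M+n\,\ba_-(M)$.

For the opposite bound, choose $v$ and $k$ with $\ba'(v)=\ba_-(M)$ and
$\Hom_\cD(P_v[k],M)\neq0$. Then $\Hom_\cD(\Theta^nP_v[k],\Theta^nM)\neq0$. By
Lemma~\ref{shift}, the first argument is a complex of projectives in positions at most
$k+n\,\ba'(v)$. So $\Theta^nM$ has homology in one of these positions.
\end{proof}

\subsection{Generation}

Let $\mathcal S_b\subset\cD$ consist of the objects whose homology has only composition
factors $L_v$ with $\ba'(v)\geq b$. By (C2), it is stable under projective functors.
Put $\theta=\bigoplus_{\ba'(x)=b}\theta_x$. This functor is self-adjoint.

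\begin{lemma}\label{image}
The functor $\theta$ maps $\mathcal S_b$ into $\cT_b$.
\end{lemma}

\begin{proof}
By (C2), the functor $\theta$ kills $L_v$ if $\ba'(v)>b$. So it is enough to treat $L_v$
with $\ba'(v)=b$. Let $d$ be the Duflo involution with $d\sim_\tR v$, and let
$\mathcal A$ be the Serre subcategory generated by all $L_w$ with $w\leq_\tR d$.

By \cite{Ma2}, see also \cite[\S7.4]{KMM1}, the modules $\theta_wL_d$ with
$w\sim_\tR d$ are exactly the indecomposable projective-injective objects of
$\mathcal A$, and $\theta_wL_d$ has top $L_w$. Their additive closure is therefore
stable under projective functors.

Every object of $\mathcal A$ receives a map from this additive closure whose cokernel
has only composition factors $L_w$ with $w<_\tR d$. Such a cokernel is killed by
$\theta$. By induction, we obtain a complex $Q_\bullet\to L_v$, with all $Q_i$ in this
additive closure, such that $\theta Q_\bullet$ is a resolution of $\theta L_v$. Since
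$\cO_0$ has finite global dimension, $\theta L_v$ is a direct summand in $\cD$ of a
sufficiently long finite truncation of $\theta Q_\bullet$. That truncation lies in
$\cT_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Proposition~\ref{growth}, condition \ref{Db} means $\ba_-(M)=\ba_+(M)=b$. The
projective dimension of an object differs from the last position of its homology by at
most the global dimension. So Proposition~\ref{growth} shows that \ref{Db} and \ref{Dc}
are equivalent. It also shows that $\bS^kM\cong M[m]$ implies $\ba_\pm(M)=m/2k$.

The objects satisfying \ref{Db}, together with $0$, form a thick subcategory. By (C1)
and (C2), it contains the generators of $\cT_b$. Hence \ref{Da} implies \ref{Db}.

Assume \ref{Db}. Put $N_0=M$ and define $N_i\in\mathcal S_b$ by completing the counit to
a triangle
\[
\theta\theta N_i\to N_i\xrightarrow{\ g_i\ }N_{i+1}\to\theta\theta N_i[1].
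\]
The counit becomes a split epimorphism after applying $\theta$, so $\theta g_i=0$. If
$\ba'(v)=b$, then $\Hom_\cD(P_v[k],g_i)=0$, because
$\Hom_\cD(P_v[k],{}_-)\cong\Hom_\cD(P_e[k],\theta_{v\inv}{}_-)$. If $\ba'(v)<b$, the
same holds because $N_i\in\mathcal S_b$.

Now $M$ is a complex of such $P_v$, with $n$ non-zero terms, say. By the ghost lemma
\cite{Ch}, a composite of $n$ maps, each killed by all these functors
$\Hom_\cD(P_v[k],{}_-)$, vanishes on every map out of $M$. Thus $g_{n-1}\cdots g_0=0$.
So $M$ is a direct summand of the cocone of this composite. The cocone is an iterated
extension of the objects $\theta\theta N_i$, which lie in $\cT_b$ by
Lemma~\ref{image}. This proves \ref{Da}.

Finally, let $\mathfrak g$ be of type $A$ and $M\in\cT_b$. Generators of $\cT_b$ from
different two-sided cells are orthogonal in $\cD$. Indeed, if $w$ and $w'$ lie in
different such cells, then each summand of $\theta_{w'^{-1}}\theta_w$ has larger
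$\ba$-value, and so kills $L_d$. Hence we may assume that $M$ lies in the thick
subcategory generated by the $\theta_wL_d$ from one two-sided cell $\mathcal J$.

Elias and Hogancamp \cite{EH} construct an eigenmap for $\mathcal J$. After dualizing to
our conventions, it is a map $F_{w_0}^2\to R[m]$ whose cone $Z$ has the following
property: for $w\in\mathcal J$, only bimodules from cells strictly above $\mathcal J$
occur in $B_wZ$. By (C2), the right action of $Z$ kills our generators, and hence
kills $M$. The complex $F_{w_0}^2$ acts as $(\mathcal L\rC_{w_0})^2\cong\bS$, see
\cite{MS}. So $\bS M\cong M[m]$, and $m=2b$ by the first part of the proof.
\end{proof}

\subsection{$\mathfrak{sl}_3$-example}\label{sl3}

Let $W=\{e,s,t,st,ts,w_0\}$. Then $\ba'(e)=3$, $\ba'(w_0)=0$, and $\ba'=1$ on the other
elements. Consider the modules $K=\theta_sL_s$ and $K'=\theta_{ts}L_t$, with Loewy layers
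\[
K:\quad L_s\ \big|\ L_e\oplus L_{st}\ \big|\ L_s,\qquad\qquad
K':\quad L_{ts}\ \big|\ L_t\ \big|\ L_{ts}.
\]
View them as graded representations of the quiver of $\cO_0$, with homogeneous bases.
Let $f,f'$ be the top and socle basis vectors of $K$, and $g,g'$ those of $K'$.

The quiver has arrows $s\to ts$ and $ts\to s$. For $c\in\mathbb C$, define $M_c$ from
$K\oplus K'$ by adding the map $f\mapsto cg'$ to the first arrow and the map
$g\mapsto cf'$ to the second. The added maps go from the top to the socle. So they do
not change the action of any path of length at least two, and $M_c$ satisfies the
relations of $\cO_0$.

We have $\Ext^*(M_0,L_e)=0$ by (C1). By semicontinuity, $\Ext^*(M_c,L_e)=0$ for all but
finitely many $c$. Fix such a $c\neq0$. Then $M_c$ satisfies condition \ref{Db} of
Theorem~\ref{D} with $b=1$, so it is Calabi--Yau of dimension $2$.

However, no generator $\theta_wL_d$ of $\cT_1$ is a submodule of $M_c$. Such a module
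contains its top $L_w$ twice, so it would be $K$ or $K'$. Every vector at the vertex $s$
outside the socle generates a submodule containing $g'$, while $L_{ts}$ is not a
composition factor of $K$. In the same way, $K'$ is ruled out by $f'$. Hence $M_c$ has
no filtration by submodules with subquotients of the form $\theta_wL_d$.

\end{document}
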